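# Whole powers of integro-differential operators and the Gelfand–Dickey and Drinfeld–Sokolov hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract**
For every $n\ge2$, the whole powers of one explicit integro-differential operator of matrix size $n-1$ give the equations, Lax pairs, densities and fluxes of the $n$-th Gelfand–Dickey hierarchy. No first-order operator of smaller size yields the densities as residues of its powers, so the known scalar case $n=2$ is the only scalar one. Whole powers also give every Drinfeld–Sokolov hierarchy.

**Keywords**: Gelfand–Dickey hierarchy, Drinfeld–Sokolov hierarchy, conservation laws, powers of operator.  MSC: 37K10, 35Q53

**1.** Fix $n\ge2$ and put $\partial=\partial/\partial x$. The $n$-th Gelfand–Dickey hierarchy (GDH) consists of the evolution equations

$$L_{t_m}=[B_m,L]\qquad L=\partial^n+\sum_{i=0}^{n-2}\partial^iu_i\qquad B_m=(L^{m/n})_+ \tag{1}$$

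for the functions $u_0,\dots,u_{n-2}$. It is the KdV hierarchy for $n=2$ and the Boussinesq hierarchy for $n=3$. Its conserved densities are

$$h_m=\operatorname{res}L^{m/n}$$

Both the equation and the density are trivial when $n$ divides $m$.

For a pseudo-differential operator $Q=\sum_j q_j\partial^j$, we denote by $Q_+$ the part with $j\ge0$ and by $Q_-$ the rest, and $\operatorname{res}Q=q_{-1}$. Thus

$$q_j=\operatorname{res}(Q\partial^{-j-1})\qquad \operatorname{res}(\partial^{-1}Q)=\sum_{j\ge0}(-1)^jq_j^{(j)} \tag{2}$$

We write $f\simeq g$ when $f-g$ is the $x$-derivative of a differential polynomial. Three standard facts are needed [1].

- There is an operator $W=1+O(\partial^{-1})$, with nonlocal coefficients, such that $L^{m/n}=W\partial^mW^{-1}$ for all integers $m$.
- $\operatorname{tr}\operatorname{res}[Q_1,Q_2]\simeq0$.
- For a derivation $\delta$ commuting with $\partial$,

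$$\delta h_m\simeq\frac mn\operatorname{res}(L^{(m-n)/n}\delta L) \tag{3}$$

An *integro-differential* operator is a finite sum of products of differential polynomials, $\partial$ and $\partial^{-1}$, or a matrix of such sums. We regard it as a pseudo-differential operator. Its residue is therefore a differential polynomial, found without any integration.

Let $k$ be a formal parameter and $D=\partial+k$. We put $\hat Q=\sum q_jD^j$, with negative powers of $D$ expanded in $1/k$. Since $[D,f]=f_x$, the map $Q\mapsto\hat Q$ preserves products. Each coefficient of $\hat Q$, as a series in $1/k$, is a *differential* operator. {$\widehat{\partial^{-1}}=k^{-1}-k^{-2}\partial+k^{-3}\partial^2-\dots$}. Curly brackets of this kind enclose examples.

Conventions. Products are compositions of operators unless stated otherwise. Rows and columns of size $n-1$ are indexed by $0,\dots,n-2$. The symbol $[k^j]$ extracts the coefficient of $k^j$. The weight of $\partial$ is $1$ and that of $u_i$ is $n-i$.

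**2.** Ryssev [2] expressed the KdV hierarchy and its conservation laws through the whole powers of $\partial+u\partial^{-1}$, an operator already known to give a Lax pair for KdV (see [3]). In terms of tau functions, Alexandrov [4] showed that KdV is a reduction of BKP, and Zabrodin [5] obtained the analogue for the Toda chain. A treatment of the higher GDH is announced in [4], but we know of no version of these results for $n\ge3$. Powers of recursion operators also generate flows [3, 6], but they act on symmetries rather than on wave functions.

Our construction combines two known devices. One is to multiply the wave function by an exponential before eliminating components, as is done for constrained KP in [7]. The other is to replace a polynomial pencil by a companion matrix [8].

Let $S$ be the $(n-1)\times(n-1)$ matrix with ones just below the diagonal and zeros elsewhere, and let $\mathbf e=(0,\dots,0,1)$. Define

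$$X=n(\partial-S)+\mathbf a\,\partial^{-1}\mathbf e\qquad a_i=u_i-\binom ni(-\partial)^{n-i} \tag{4}$$

where $\mathbf a$ is the column of the operators $a_i$. Equivalently, $X=X_0+\mathbf u\,\partial^{-1}\mathbf e$. Here $\mathbf u$ is the column of the $u_i$, and $X_0$ is a differential operator with constant integer coefficients.

{For $n=2$, $X=\partial+u\partial^{-1}$. For $n=3$, with $u=u_1$ and $v=u_0$,

$$X=\begin{pmatrix}3\partial&\partial^2+v\partial^{-1}\\-3&u\partial^{-1}\end{pmatrix}\ \}$$

Introduce the pencil $P$ and two rows of operators

$$P=\hat L-k^n\qquad \mathbf d=(1,D,\dots,D^{n-2})\qquad \mathbf G_r=(-n)^{-r}\partial^{-1}\mathbf eX^r$$

The leading term of $P$ is $nk^{n-1}\partial$, so $P^{-1}$ exists as a series in $1/k$ and is $O(k^{1-n})$.

**Statement 1**. The operator $X$ linearizes $P$:

$$\mathbf d\,(nk+X)=P\partial^{-1}\mathbf e\qquad\text{hence}\qquad nP^{-1}\mathbf d=\sum_{r\ge0}k^{-r-1}\mathbf G_r \tag{5a,b}$$

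Proof. The binomial expansion of $k^n=(D-\partial)^n$ gives

$$P=nD^{n-1}\partial+\sum_{i=0}^{n-2}D^ia_i$$

For $i<n-2$, the $i$-th entry of $\mathbf d(nk+X)$ is $nD^i(k+\partial)-nD^{i+1}=0$. The last entry is $nD^{n-1}+\sum D^ia_i\partial^{-1}=P\partial^{-1}$. This is (5a). It gives $P^{-1}\mathbf d=\partial^{-1}\mathbf e(nk+X)^{-1}$, and the geometric series yields (5b).

The next statement links $P^{-1}$ with the fractional powers of $L$. Its proof is a variant of the residue lemma behind the KP bilinear identity [1].

**Statement 2**. For every pseudo-differential operator $Q$,

$$n\operatorname{res}(P^{-1}\hat Q)=\sum_{m\in\mathbb Z}k^{-m-n}\operatorname{res}(L^{m/n}Q) \tag{6}$$

Proof. Write $W=\sum w_i\partial^i$ and $W^{-1}Q=\sum\partial^jv_j$. Since $P=\hat W(D^n-k^n)\hat W^{-1}$, we have

$$P^{-1}\hat Q=\sum_{i,j}w_i\,\frac{D^{i+j}}{D^n-k^n}\,v_j$$

The fraction is a series in $1/k$ whose only term with a negative power of $\partial$ is $n^{-1}k^{i+j-n+1}\partial^{-1}$. Also, $\operatorname{res}(w\partial^sv)$ equals $wv$ for $s=-1$ and vanishes for every other $s$. So the left side of (6) is $\sum w_iv_jk^{i+j-n+1}$. By the same rule, $\operatorname{res}(L^{m/n}Q)$ is the sum of $w_iv_j$ over $i+j=-m-1$. The two sides agree.

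The nonlocal functions of [2] also extend to all $n$. Let $\partial^{-1}$ act on functions as a fixed right inverse of $\partial$, and let $\varphi_r$ be the function $\partial^{-1}\mathbf eX^{r-1}\mathbf u$. By (5a), $P$ sends $\sum_{r\ge1}(-nk)^{-r}\varphi_r$ to the function $-\mathbf d\mathbf u$, and it sends $1$ to $\mathbf d\mathbf u$. Therefore

$$\psi=e^{kx}\Big(1+\sum_{r\ge1}(-nk)^{-r}\varphi_r\Big)$$

solves $L\psi=k^n\psi$.

**3.** We now read off the GDH from the powers of $X$. For $m\ge1-n$ and $0\le i\le n-2$ put

$$J_{m,i}=\operatorname{res}G_{m+n-1,i}=(-n)^{1-m-n}\operatorname{res}\big(\partial^{-1}(X^{m+n-1})_{n-2,\,i}\big) \tag{7}$$

By (2), only the differential part of the last row of $X^{m+n-1}$ enters.

- The functions (7) are coefficients of fractional powers:

$$J_{m,i}=\operatorname{res}(L^{m/n}\partial^i)\qquad\text{in particular}\qquad h_m=J_{m,0} \tag{8}$$

Proof. Take $Q=\partial^i$ in (6) and compare with (5b).

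- The $m$-th equation of the GDH is

$$L_{t_m}=\Big[L,\ \sum_{i=0}^{n-2}J_{m,i}\partial^{-i-1}\Big]_+ \tag{9}$$

Proof. The differential operator $[B_m,L]$ equals $[L,(L^{m/n})_-]$. Terms of order at most $-n$ in $(L^{m/n})_-$ contribute only negative orders to this commutator. The other terms are given by (2) and (8).

{For $n=2$, $(X^2)_+=\partial^2+2u$ gives $J_{1,0}=u/2$. For $n=3$, (9) reads $u_{t_m}=3(J_{m,0})_x$, $v_{t_m}=3(J_{m,1})_x$. The last row of $(X^4)_+$ has the entries

$$-27\partial^3-9u\partial+18u_x+54v$$
$$-18\partial^4-18u\partial^2-(27u_x+9v)\partial-27u_{xx}-36v_x-9u^2$$

So $J_{2,0}=(u_x+2v)/3$ and $J_{2,1}=-(2u_{xx}+3v_x+u^2)/9$, which is the Boussinesq system.}

- Every coefficient of every fractional power is a finite expression in whole powers of $X$:

$$L^{m/n}=\sum_{j\le m}b_{m,j}\partial^j\qquad b_{m,j}=\sum_{s=0}^{m-j}\binom{-j-1}{s}\operatorname{res}\big(G_{m+n-2-j-s,\,0}\,\partial^s\big) \tag{10}$$

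Proof. Take $Q=\partial^{-j-1}$ in (6). Expand $D^{-j-1}$ binomially and use the first entry of (5b). The sum stops at $s=m-j$ because $P^{-1}=O(k^{1-n})$ forces $G_{r,0}=0$ for $r<n-2$.

{For $n=3$, $b_{2,0}=u/3+u/3+0$, so $B_2=\partial^2+2u/3$.}

- For $l\ge1$, the traces of the powers of $X$ are the conserved densities:

$$\rho_l=\operatorname{tr}\operatorname{res}X^l\simeq-(-n)^lh_l \tag{11}$$

Proof. Let $\delta$ be the derivation with $\delta u_i=u_i$. Then $\delta X=\mathbf u\partial^{-1}\mathbf e$ and $\delta L=\sum\partial^iu_i$. Cyclicity of the trace and (7) give the first relation below, while (3) and (8) give the second:

$$\delta\rho_l\simeq l(-n)^{l-1}\sum_iJ_{l-n,i}u_i\qquad \delta h_l\simeq\frac ln\sum_iJ_{l-n,i}u_i$$

Hence $\delta(\rho_l+(-n)^lh_l)\simeq0$. The derivation $\delta$ multiplies each homogeneous polynomial by its degree, and neither $\rho_l$ nor $h_l$ has a constant term. This proves (11).

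In [2] the local densities are extracted from nonlocal functions case by case. Formula (11) gives them directly.

**4.** The conservation laws follow from a Lax equation for $X$ itself. Take $B_m$ from (10) and expand

$$(\hat B_m-k^m)\,\mathbf d=\sum_jk^j\mathbf y_j$$

where each $\mathbf y_j$ is a row of differential operators. With $\mathbf c=(1,0,\dots,0)^T$, define the finite sum

$$M_m=\sum_j(-X/n)^j\,\mathbf c\,\mathbf y_j \tag{12}$$

**Statement 3**. The matrix $M_m$ is a differential operator, and the $m$-th equation of the GDH is equivalent to

$$X_{t_m}=[M_m,X] \tag{13}$$

Proof. Put $K=-X/n$ and $\beta=\hat B_m-k^m$. For rows that are polynomial in $k$, write $\equiv$ when their difference is $P\mathbf z$ with $\mathbf z$ polynomial in $k$. By (5a), $k\mathbf d\equiv\mathbf dK$. Since $\mathbf d\mathbf c=1$, it follows that

$$\beta\mathbf d=P\mathbf z+\mathbf dM_m \tag{14}$$

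for some such $\mathbf z$.

The entries of $\mathbf d$ are monic in $k$ of degrees $0,\dots,n-2$, whereas $P$ has degree $n-1$ and an invertible leading coefficient. So for a matrix $F$ independent of $k$, the relation $\mathbf dF\equiv0$ implies $F=0$. Likewise, $F$ is differential whenever $\mathbf dF$ is.

Since $P^{-1}\mathbf d=O(1/k)$, the row $\mathbf z$ is the polynomial part of $P^{-1}\beta\mathbf d$. Substituting $B_m=L^{m/n}-(L^{m/n})_-$ gives

$$P^{-1}\beta\mathbf d=\hat W\,\frac{D^m-k^m}{D^n-k^n}\,\hat W^{-1}\mathbf d-P^{-1}\widehat{(L^{m/n})_-}\,\mathbf d$$

The factor $\partial$ cancels in the fraction, so the first term has differential coefficients. The second term is $O(k^{-2})$. Thus $\mathbf z$ is differential, and by (14) so is $M_m$.

Along the flow (1) we have $P_t=[\beta,P]$. Differentiating (5a), written as $n\mathbf d(k-K)=P\partial^{-1}\mathbf e$, and using (14), we obtain

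$$-\mathbf dK_t\equiv\tfrac1n\beta P\partial^{-1}\mathbf e=\beta\mathbf d(k-K)\equiv\mathbf dM_m(k-K)\equiv\mathbf d(KM_m-M_mK)$$

So (1) implies (13). In other words, $[M_m,X]=\mathbf F\partial^{-1}\mathbf e$ identically, where $\mathbf u_t=\mathbf F$ is the system (1). Since $X_t=\mathbf u_t\partial^{-1}\mathbf e$, the converse holds too.

{For $n=2$, (12) gives $M_3=(\partial^3+3\partial u)/4=(X^3)_+/4$, the operator of [2, 3]. For $n=3$,

$$M_2=\begin{pmatrix}\frac23u-\partial^2&-\frac23(\partial^3+u_x+v)\\2\partial&\partial^2\end{pmatrix}$$

This is not a multiple of $(X^2)_+$, so the lower powers in (12) are needed.}

**Statement 4**. Write $M_m=\sum_iM_{m,i}\partial^i$ and $Z_{l,j}=\operatorname{res}(\partial^jX^l)$. For all $l,m\ge1$,

$$(\rho_l)_{t_m}=(\Omega_{lm})_x\qquad \Omega_{lm}=\sum_{i>j\ge0}(-1)^{i-j-1}\binom ij\big(\operatorname{tr}Z_{l,j}M_{m,i}\big)^{(i-j-1)} \tag{15}$$

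Proof. By (13), $(\rho_l)_{t_m}=\operatorname{tr}\operatorname{res}[M_m,X^l]$. Only $(X^l)_-=\sum_{j\ge0}\partial^{-j-1}Z_{l,j}$ contributes, as $M_m$ is differential. The Leibniz rule gives

$$\operatorname{res}(M_mX^l)=\sum_iM_{m,i}Z_{l,i}\qquad \operatorname{res}(X^lM_m)=\sum_{i\ge j}(-1)^{i-j}\binom ij(Z_{l,j}M_{m,i})^{(i-j)}$$

The terms with $i=j$ cancel under the trace, and the rest is $(\Omega_{lm})_x$.

{For $n=3$, $\rho_1=u$ and $\Omega_{12}=2v-u_x+2u_x$.}

The proofs in §§2–4 never commute the $u_i$ with each other. They therefore cover the matrix GDH as well, with tr including the matrix trace and with $h_m$ replaced by its trace in (3) and (11).

**5.** We next show that the size $n-1$ cannot be lowered. In this section the $u_i$ are scalar.

Call a pseudo-differential operator *admissible* if its component of each degree in the $u_i$ is integro-differential. All integro-differential operators are admissible. So are the quotients $A_1A_2^{-1}$ of differential operators with $A_2$ monic and homogeneous in weight, by the geometric series for $A_2^{-1}$.

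Let $Y$ be an admissible $N\times N$ matrix, and let $Y_0(\partial)$ be its value at $\mathbf u=0$. We say that $Y$ has *order one* if

$$\det(\mu-Y_0(\xi))=\prod_{i=1}^N(\mu-\alpha_i\xi) \tag{16}$$

for some constants $\alpha_i$, which may vanish or coincide. This holds if $Y_0$ is a constant matrix times $\partial$. It also holds if each entry $Y_{ij}$ is homogeneous of weight $1+d_j-d_i$ for some integers $d_i$. The operator $X$ is of the second kind, with $d_i=i$.

**Statement 5**. Let $A$ and $Y$ be admissible $N\times N$ matrices, with $Y$ of order one, and let $b$ be an integer. Suppose that

$$\operatorname{tr}\operatorname{res}(AY^{m+b})\simeq c_mh_m\qquad c_m\ne0 \tag{17}$$

for infinitely many $m$ not divisible by $n$. Then $N\ge n-1$.

The proof is in the Appendix. The constants $c_m$ are arbitrary, and $Y$ is not required to satisfy a Lax equation. Both (8) for $h_m$ and (11) are of the form (17), so $X$ attains the bound. There are two further consequences.

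- Raising the order does not help. Suppose that (16) holds with $\xi^d$ in place of $\xi$, and that $\operatorname{tr}\operatorname{res}(AY^r)\simeq c_mh_m$ with $rd-m$ fixed, for infinitely many $m$ as above. Then $Nd\ge n-1$.

Proof. The cyclic block matrix $\tilde Y$ with the $d$ blocks $1,\dots,1,Y$ has size $Nd$ and order one, and $\tilde Y^d=\operatorname{diag}(Y,\dots,Y)$. Apply Statement 5 to $\tilde Y$ and $\operatorname{diag}(A,0,\dots,0)$.

- The scalar Lax representation of [2] has no analogue for $n\ge3$. Precisely, let $Y=\partial+y_1\partial^{-1}+\dots$ be a scalar admissible operator, homogeneous of weight one, with $y_1\ne0$. Then, whatever the constants $\gamma_m$, the equation $Y_{t_m}=\gamma_m[(Y^m)_+,Y]$ holds along the flow (1) for at most finitely many $m$ not divisible by $n$.

Proof. The coefficient $y_1$ has weight two, so $y_1=ch_1$ with $c\ne0$. The residue of the Lax equation is $(y_1)_{t_m}=\gamma_m(\operatorname{res}Y^m)_x$. The same computation for $L^{1/n}$ gives $(h_1)_{t_m}=(h_m)_x$. Hence $\gamma_m\operatorname{res}Y^m=ch_m$. For large $m$ not divisible by $n$ we have $h_m\ne0$, by part (v) of the Appendix, and so $\gamma_m\ne0$. Infinitely many such $m$ would give (17) with $N=1$.

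**6.** Whole powers also describe the Drinfeld–Sokolov hierarchy of any affine Kac–Moody algebra, twisted or not, and any vertex of its Dynkin diagram. Here we make no claim about minimal size.

We first recall the construction [9]. In the principal realization the algebra, modulo its centre, lies in $\mathfrak g[k,k^{-1}]$, where $\mathfrak g$ is a simple Lie algebra with invariant form $(\ ,\ )$. In a canonical gauge the Lax operator is

$$\mathcal L=\partial+kC+q\qquad q=\sum_{j=1}^sk^{-j}q_j$$

The $q_j\in\mathfrak g$ are linear in the unknown functions. The element $C$ is regular semisimple, and we let $\mathfrak h$ be its centralizer.

There is a series $U=O(1/k)$, with differential polynomial coefficients vanishing at $q=0$, such that

$$e^{-\operatorname{ad}U}\mathcal L=\partial+kC+\eta$$

with $\eta=O(1/k)$ taking values in $\mathfrak h$. For $H\in\mathfrak h$, the series $R_H=e^{\operatorname{ad}U}H$ commutes with $\mathcal L$; it is called a resolvent [10]. Up to gauge transformations, the flows are $\mathcal L_t=[(k^mR_H)_+,\mathcal L]$. Here $k^mH$ lies in the affine algebra, and $+$ is the projection attached to the chosen vertex. The densities are the coefficients of $(H,\eta)$.

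The resolvents determine the densities as well as the flows. Indeed, differentiating the conjugation formula in $k$ gives $\partial_k(kC+\eta)=e^{-\operatorname{ad}U}\partial_k(kC+q)+[\theta,\partial+kC+\eta]$ for some series $\theta$. Pairing with $H$, we get

$$\partial_k(H,kC+\eta)\simeq\big(R_H,\partial_k(kC+q)\big)$$

It thus suffices to express the $R_H$ through whole powers.

Choose a real-linear function on $\mathbb C$ that is nonzero on the values of all roots at $C$. Call a root positive if this function is positive on its value. Let $V_i$ be the fundamental representations of $\mathfrak g$, with highest weights $\lambda_i$. By this choice, $\lambda_i(C)$ is a simple eigenvalue of $C$ in $V_i$. On $V=\bigoplus V_i$ define three constant matrices:

- $\Delta$ acts on $V_i$ as $C-\lambda_i(C)$;
- $\Pi$ projects onto the highest weight lines along the other weight spaces;
- $\Delta^+$ is zero on those lines and is inverse to $\Delta$ on the other weight spaces.

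With $q_{s+1}=0$, put

$$F_1=-\Delta^+\partial-\Pi\partial^{-1}q_1\qquad F_j=-\Delta^+q_{j-1}-\Pi\partial^{-1}q_j\quad(2\le j\le s+1)$$

Let $\mathcal X$ be the block companion matrix with first row $(F_1,\dots,F_{s+1})$ and identity blocks just below the diagonal. Let $T_r$ be the upper left block of $\mathcal X^r$, and $T_{-1}=0$.

**Statement 6**. Let $H_i$ be the basis of $\mathfrak h$ with $(H_i,\cdot)=\lambda_i$. Then for every $y\in\mathfrak g$

$$(R_{H_i},y)=\operatorname{tr}_{V_i}(\Theta y)\qquad \Theta=\sum_{r\ge0}k^{-r}\operatorname{res}\big(T_r\Pi\partial^{-1}+T_{r-1}\Delta^+\big) \tag{18}$$

Proof. Put $\mathcal P=\partial+k\Delta+q$ and $E=\Pi\partial^{-1}+k^{-1}\Delta^+$. The operator $E$ has the inverse $\Pi\partial+k\Delta$, and multiplication gives

$$E\mathcal P=1-\sum_jk^{-j}F_j$$

Since $T_0=1$ and $T_r=\sum_jF_jT_{r-j}$, the inverse of this series is $\sum k^{-r}T_r$. Thus $\mathcal P^{-1}=\sum k^{-r}T_rE$ and $\Theta=\operatorname{res}\mathcal P^{-1}$.

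The residue of $[\mathcal P,\mathcal P^{-1}]=0$ is $\Theta_x+[k\Delta+q,\Theta]=0$. All these matrices preserve each $V_i$, on which $\Delta-C$ is scalar. So $\Theta$ commutes with $\mathcal L$. Define the $\mathfrak g$-valued series $R_i$ by $(R_i,y)=\operatorname{tr}_{V_i}(\Theta y)$. By invariance of the trace and of the form, $R_i$ commutes with $\mathcal L$. At $q=0$ we have $\Theta=\Pi$, and so $R_i=H_i$.

The difference $R_i-R_{H_i}$ therefore commutes with $\mathcal L$ and vanishes at $q=0$. Suppose it is nonzero, and let $R$ be its component of lowest degree in the unknown functions. Then $R_x+k[C,R]=0$. In each root space this forces the leading coefficient in $k$ to vanish, so $R$ takes values in $\mathfrak h$. Then $R_x=0$. As $R$ has no constant term, $R=0$, a contradiction.

**Highlights**

- The operator $X=X_0+\mathbf u\partial^{-1}\mathbf e$ of size $n-1$ gives the $n$-th GDH by (7) and (9), and all fractional powers of $L$ by (10).
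- It satisfies $X_{t_m}=[M_m,X]$, where $M_m$ is a differential operator built from whole powers of $X$.
- The densities are $\operatorname{tr}\operatorname{res}X^l$, and all fluxes are given in closed form by (15).
- Size $n-1$ is the least possible for residue formulas with a first-order operator. A scalar one exists only for KdV.
- The resolvents of every Drinfeld–Sokolov hierarchy are given by whole powers, through (18).

**Appendix**

We prove Statement 5 by the symbolic method, which goes back to Gelfand and Dickey; see [11]. The terms of degree $n$ in $h_m$ will be seen to detect all the vertices of a regular $n$-gon, while $Y$ can account for at most $N+1$ of them. Assume that $n\ge3$ and $N\le n-2$, and put $\omega=\exp(2\pi\sqrt{-1}/n)$.

(i) Substitute

$$u_i=\sum_{s=1}^n\varepsilon_sv_{s,i}e^{p_sx}\qquad p_1+\dots+p_n=0$$

with constants $v_{s,i}$. Let $\langle f\rangle$ be the coefficient of $\varepsilon_1\cdots\varepsilon_n$ in a differential polynomial $f$. It is a polynomial in the independent variables $p_1,\dots,p_{n-1}$, and it vanishes if $f\simeq0$. We encode the constants in the polynomials $U_s(\zeta)=\sum_iv_{s,i}\zeta^i$, which may be any polynomials of degree at most $n-2$.

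For a permutation $\sigma$ of $1,\dots,n$, put $\pi_s=p_{\sigma_1}+\dots+p_{\sigma_s}$, so that $\pi_n=0$. Consider a product of powers of $\partial$ and the $n$ exponentials, which occur from right to left in the order $\sigma$. Since $\partial^je^{px}=e^{px}(\partial+p)^j$, its symbol is a rational function of $\xi$, expanded at infinity, with poles only at the points $-\pi_s$. Its residue as an operator is the sum of the residues of this function at those points.

For a nonempty set $I\subset\{1,\dots,n-1\}$ put $p_I=\sum_{s\in I}p_s$. Every nonempty proper subsum of $p_1+\dots+p_n$ is $\pm p_I$ for exactly one $I$. We shall write both sides of (17) in the form

$$\sum_Ip_I^{\,m}R_I \tag{A1}$$

The rational functions $R_I$ depend on $m$, but they have a common denominator independent of $m$, and numerators of degree at most $d$, with $d$ independent of $m$.

*For large $m$ the $R_I$ in (A1) are unique.* Indeed, let $\sum g_Ip_I^m=0$ with $\deg g_I\le d$, and suppose that $g_I\ne0$ for some $I$. For each $I'\ne I$ choose a constant vector field $\nu_{I'}$ that kills $p_{I'}$ but not $p_I$. The operator $\prod\nu_{I'}^{d+1}$ kills every term except $g_Ip_I^m$. Each factor $\nu_{I'}$ lowers the order of vanishing of this term on $p_I=0$ by exactly one. For large $m$ the term therefore survives, which is a contradiction.

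(ii) Next we choose a point $p^*$. Let $\kappa=1/(\omega-1)$, and list the roots of $\zeta^n=\kappa^n$ in the zigzag order

$$\zeta_0,\zeta_1,\zeta_2,\zeta_3,\zeta_4,\ldots=\kappa,\ \omega\kappa,\ \omega^{-1}\kappa,\ \omega^2\kappa,\ \omega^{-2}\kappa,\ldots$$

Put $\zeta_n=\zeta_0$ and $p_s^*=\zeta_s-\zeta_{s-1}$. Then $p_1^*=1$ and $\sum p_s^*=0$.

For $0<\vartheta<\pi/n$, the real-linear function $\operatorname{Re}(e^{-\sqrt{-1}\vartheta}\zeta/\kappa)$ strictly decreases along $\zeta_0,\dots,\zeta_{n-1}$. So it is negative on $p_1^*,\dots,p_{n-1}^*$. Consequently *no nonempty proper subsum of the $p_s$ vanishes at $p^*$.*

On the hyperplane $p_1=1$ use the coordinates

$$y_s=\kappa+p_1+\dots+p_s-\zeta_s\qquad s=2,\dots,n-1$$

which vanish at $p^*$. Expand a rational function $f$ as an iterated Laurent series in these coordinates, in a fixed order. Let $\mathcal Rf$ be the coefficient of $(y_2\cdots y_{n-1})^{-1}$. Clearly $\mathcal R$ kills partial derivatives.

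*If $f$ has at most $n-3$ polar hyperplanes through $p^*$, and no other poles there, then $\mathcal Rf=0$.* To see this, write $f=g/\ell$, where $g$ is a power series and $\ell$ is a product of powers of at most $n-3$ linear forms in the $n-2$ variables $y_s$. Some nonzero constant vector field $\nu$ kills all these forms. Choosing a power series $\tilde g$ with $\nu\tilde g=g$, we get $f=\nu(\tilde g/\ell)$.

(iii) We now treat the left side of (17). It is the coefficient of $\mu^{-m-b-1}$ in $\operatorname{tr}\operatorname{res}A(\mu-Y)^{-1}$. Expand $(\mu-Y)^{-1}$ in powers of $Y-Y_0$. By admissibility, only finitely many products contribute to $\langle\ \rangle$. By (16), each of them has a symbol of the form

$$g(\xi,\mu,p)\prod_{s=1}^n\Big[(\xi+\pi_s)\prod_\alpha\big(\mu-\alpha(\xi+\pi_s)\big)\Big]^{-h}$$

for some $\sigma$. Here $g$ is a polynomial, $h$ is a positive integer, and $\alpha$ runs over the distinct $\alpha_i$.

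The residue at $\xi=-\pi_j$ is a finite derivative at that point, so it commutes with the expansion in $1/\mu$. With new $g$ and $h$, it has the form

$$g(\mu,p)\,\mu^{-h}\prod_{s\ne j}\Big[z_s\prod_{\alpha\ne0}(\mu-\alpha z_s)\Big]^{-h}\qquad z_s=\pi_s-\pi_j$$

The $z_s$ are linearly independent, and each is of the form $\pm p_I$.

To extract the coefficient of $\mu^{-m-b-1}$, multiply by $\mu^{m+b}$ and add the finite residues in $\mu$. For large $m$ there is no pole at $\mu=0$. The residue at $\mu=\alpha z_s$ is $z_s^m$ times a rational function of bounded degree. Its denominator is a product of bounded powers of the forms

$$z_{s'}\qquad\text{and}\qquad \alpha z_s-\alpha'z_{s'}\quad(s'\ne s,\ \alpha'\ne0)$$

Thus the left side of (17) has the form (A1).

By (ii), the values of the $z_{s'}$ at $p^*$ are nonzero and pairwise distinct. For a given $\alpha'$, the form $\alpha z_s-\alpha'z_{s'}$ therefore vanishes at $p^*$ for at most one $s'$, and for none if $\alpha'=\alpha$. So each of these rational functions has at most $N-1\le n-3$ polar hyperplanes through $p^*$. Denote by $R^Y$ the coefficient of $p_1^m$ in (A1), restricted to $p_1=1$. By (ii),

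$$\mathcal RR^Y=0 \tag{A2}$$

for every choice of the $U_s$.

(iv) We turn to $h_m$. After the substitution,

$$P=D^n-k^n+\sum_s\varepsilon_sU_s(D)e^{p_sx}$$

Apply (3) with $\delta=\partial/\partial\varepsilon_n$, and then (6). This gives

$$\delta h_m\simeq m\,[k^{-m}]\operatorname{res}\big(P^{-1}U_n(D)e^{p_nx}\big)$$

Expanding $P^{-1}$, the relevant symbol is

$$(-1)^{n-1}\sum_{\sigma:\ \sigma_1=n}\ \prod_{s=1}^n\frac{U_{\sigma_s}(k+\xi+\pi_s)}{(k+\xi+\pi_s)^n-k^n}$$

As a series in $1/k$, each product has only simple poles in $\xi$, at the points $-\pi_j$. Taking the residue at $-\pi_j$ amounts to shifting $\sigma$ cyclically so that $\sigma_j$ comes last. Every permutation arises once in this way, and so

$$\langle h_m\rangle=(-1)^{n-1}m\,[k^{-m}]\sum_{\sigma}\frac{U_{\sigma_n}(k)}{nk^{n-1}}\prod_{s=1}^{n-1}\frac{U_{\sigma_s}(k+\pi_s)}{(k+\pi_s)^n-k^n} \tag{A3}$$

For $m\ge n$, the coefficient of $k^{-m}$ is found by multiplying by $k^{m-1}$ and adding the residues at the points $k=\pi_s/(\omega^j-1)$, $1\le j\le n-1$. These poles are simple for generic $p$. Hence $\langle h_m\rangle$ also has the form (A1).

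The power $p_1^m$ comes only from the factors with $\pi_s=\pm p_1$. Put $\kappa_j=p_1/(\omega^j-1)$. A permutation with $\sigma_1=1$ has a pole at $k=\kappa_j$ in its first factor, with residue

$$\frac{\kappa_j^{\,m-2n+1}}{n^2(\omega^{-j}-1)}\,U_1(\kappa_j+p_1)\,U_{\sigma_n}(\kappa_j)\prod_{s=2}^{n-1}\frac{U_{\sigma_s}(\kappa_j+\pi_s)}{(\kappa_j+\pi_s)^n-\kappa_j^n} \tag{A4}$$

The shifted permutation $(\sigma_2,\dots,\sigma_n,1)$ has a pole at $k=\omega^j\kappa_j=\kappa_j+p_1$ in its last factor. There the polynomials $U_s$ and the remaining denominators take the same values as in (A4). The power $k^{m-n}$ gains the factor $\omega^{jm}$, and the derivative of the vanishing denominator changes sign. So this residue is $-\omega^{jm}$ times (A4).

Denote by $R^L$ the coefficient of $p_1^m$, restricted to $p_1=1$. It is $(-1)^{n-1}m$ times the sum of the expressions (A4), weighted by $1-\omega^{jm}$, over all $j$ and all $\sigma$ with $\sigma_1=1$.

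(v) Finally we choose the $U_s$. At $p_1=1$ the $\kappa_j$ are distinct constants, and $\kappa_1=\kappa$. Take

$$U_1(\zeta)=\prod_{j=2}^{n-1}(\zeta-\kappa_j-1)\qquad U_s(\zeta)=\frac{\zeta^n-\kappa^n}{(\zeta-\zeta_1)(\zeta-\zeta_s)}\quad(2\le s\le n)$$

All of these are polynomials of degree $n-2$. The factor $U_1$ removes every $j$ except $j=1$. Since $\zeta_1=\kappa+1$, we are left with

$$R^L=C_m(1-\omega^m)\sum_{\sigma:\ \sigma_1=1}U_{\sigma_n}(\kappa)\prod_{s=2}^{n-1}\frac1{(\pi_s-1)(\kappa+\pi_s-\zeta_{\sigma_s})}\qquad C_m\ne0$$

The factors $\pi_s-1$ are proper subsums, so they do not vanish at $p^*$. By (ii), a term can contribute to $\mathcal R$ only if all its other $n-2$ factors vanish there. This means that $\kappa+\pi_s=\zeta_{\sigma_s}$ at $p^*$ for $2\le s\le n-1$, and the same equality holds for $s=1$.

Subtracting consecutive equalities gives $p^*_{\sigma_s}=\zeta_{\sigma_s}-\zeta_{\sigma_{s-1}}$. By the definition of $p^*$, this says that $\sigma_s=\sigma_{s-1}+1$. So $\sigma$ is the identity. Its term is $(y_2\cdots y_{n-1})^{-1}$ times a function that is regular and nonzero at $p^*$, because $U_n(\kappa)=U_n(\zeta_n)\ne0$. Hence

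$$\mathcal RR^L\ne0\qquad\text{whenever } n\nmid m \tag{A5}$$

By the uniqueness in (i), this shows in particular that $h_m\ne0$ for large $m$ not divisible by $n$.

Now take a large $m$, not divisible by $n$, for which (17) holds. The uniqueness in (i) gives $R^Y=c_mR^L$. Since $c_m\ne0$, (A2) contradicts (A5). Therefore $N\ge n-1$.
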